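# Bayesian methods in general deformable models: minimax rates for the law of an arbitrary random curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ independent random curves in white noise of fixed level. The law of the random curve is unknown, and we only assume that a Sobolev norm of order $s$ has light tails. This covers the Shape Invariant Model, templates warped by random diffeomorphisms, and Gaussian processes. We prove that the law of an observation can be estimated in Hellinger distance at the rate $n^{-s/(2s+1)}$, with no logarithmic factor. This is the minimax rate for one deterministic function, so an arbitrary infinite-dimensional mixing law costs only a constant. A single prior attains this rate for all $s$. We also find the exact tail exponent below which no polynomial rate is possible. When the Sobolev norm is bounded, an adaptive estimator attains the rate in $n^{2+o(1)}$ operations and yields a denoiser with minimax regret. If moreover $s>1$, the mixing law itself can be recovered at the minimax rate $\log\log n/\log n$, as in dimension one.

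## 1. Introduction

Deformable models describe a sample of curves or images as noisy, randomly warped copies of a template. They come from Grenander's pattern theory and are used in computational anatomy, signal registration and electron microscopy. The simplest is the Shape Invariant Model (SIM), in which the warpings are translations of the circle.

For general warpings, the literature includes parametric Bayesian models [1, 2], $M$-estimation [6] and Fréchet means [4]. For translations with a known law, minimax rates are given in [5] and, under the name of multi-reference alignment, in [3, 14]. Bontemps and Gadat [7] treat the SIM when both the template and the law of the shifts are unknown. For a template of Sobolev smoothness $s\ge1$, their posterior contracts around the law of the observations at the Hellinger rate $n^{-s/(2s+2)}\log n$, adaptively for $s\le3$. They leave the minimax rate open, present translations as a benchmark for more general deformations, and raise the question of computation. Their companion paper [8] gives logarithmic rates for the template and the shift law.

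All these models are Gaussian location mixtures in a Hilbert space. In a fixed dimension $D$, such mixtures have been studied in [17, 21], and the squared Hellinger risk for sub-Gaussian mixing laws is now known to be of order $(\log n)^D/n$ [18, 25]. Regret bounds for denoising appear in [21, 10]. These results deteriorate exponentially with $D$. Doss, Wu, Yang and Zhou [13] obtain the rate $\sqrt{D/n}$ when the number of components is bounded. In infinite dimension, the closest work is that of Delaigle and Meister [12]. They obtain polynomial rates for a Hermite series estimator, and a nearby lower bound, under a stretched exponential decay of the second moment operator. This assumption excludes classes of finite smoothness.

In this paper we remove all structure from the mixing law. There need be no template, no group and no low-dimensional latent variable. One might expect the rate to degrade with the dimension of the deformations, and the exponent of [7] was tentatively read in this way. We show that it does not degrade at all. The laws of *all* random elements of a Sobolev ball, once observed in noise, have metric entropy of the same order as the ball itself. To our knowledge, no polynomial rate was previously known for this class.

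We compare Gaussian mixtures through their moments, as in [3, 13, 26]. The new ingredient is a splitting of the moments into two parts. The first is finite-dimensional. The second is too large in norm to be discarded, but it has a small Gaussian width, and Gaussian width is unaffected by mixing.

Section 2 describes the model and the prior and states the results. Section 3 contains the entropy estimates. Sections 4, 5 and 6 prove the three main theorems, and Section 7 lists open questions. Standard tools and technical proofs are gathered in the appendices.

## 2. Model, notations and main results

### 2.1. Statistical settings

**Random curves.** We observe
$$dY_i(x)=F_i(x)\,dx+dW_i(x),\qquad x\in\mathbb T^d,\quad i=1,\dots,n.$$
The $F_i$ are i.i.d. random functions, independent of the white noises $W_i$. In the real Fourier basis, ordered by increasing frequency, this reads
$$Y_i=X_i+\xi_i,\qquad X_i\sim G,\qquad \xi_i\sim\gamma:=\mathcal N(0,1)^{\otimes\mathbb N^*},\tag{2.1}$$
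where $G$ is an unknown probability measure on $\ell^2$. The law of $Y_i$ is denoted $P_G$. Complex curves and other known noise levels reduce to (2.1).

**Functional setting.** We write $\|\cdot\|$ for the $\ell^2$ norm and set $\|\theta\|_s^2=\sum_{l\ge1}l^{2s}\theta_l^2$. This is equivalent to the Sobolev norm of order $sd$ on $\mathbb T^d$. For $s,a,R>0$, define
$$\mathfrak M_s(R)=\{G:\ G(\|\theta\|_s\le R)=1\},$$
$$\mathfrak M_{s,a}(R)=\{G:\ G(\|\theta\|_s>Rt)\le e^{-t^a}\ \text{ for all }t\ge1\}.$$
The first class is contained in the second for every $a$. The second grows when $s$ or $a$ decreases and when $R$ increases. Throughout, we set
$$b:=a\,(s+1/2).$$
Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $(s,a,R)$ and may change from line to line.

**Deformable models.** Three examples show the scope of these classes.

- In the SIM, $F_i=f(\cdot-\tau_i)$. Then $G\in\mathfrak M_s(R)$ for some $R$ as soon as $\|f\|_s<\infty$, whatever the law of the shifts.
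- Let $F_i=f\circ\varphi_i$ with $f\in H^k(\mathbb T^d)$ and $k\ge1$ an integer. Suppose the random diffeomorphisms $\varphi_i$ have uniformly bounded derivatives up to order $k$ and Jacobians uniformly bounded away from zero. By the chain rule, $G\in\mathfrak M_{k/d}(R)$ for some $R$. The template $f$ may itself be random, with bounded $H^k$ norm.
- By Fernique's theorem, every Gaussian process with $\|X\|_s<\infty$ almost surely has its law in $\mathfrak M_{s,2}(R)$ for some $R$.

### 2.2. Notations on mixture models

The density of $P_G$ with respect to $\gamma$ is
$$p_G=\int p_\theta\,dG(\theta),\qquad p_\theta(y)=e^{\langle\theta,y\rangle-\|\theta\|^2/2}.$$
A multi-index $\alpha$ is a finitely supported sequence of nonnegative integers. We use the usual notations $|\alpha|$, $\alpha!$ and $\theta^\alpha$, and $\mathbf 1_l$ is the $l$-th unit multi-index. The Hermite polynomials $H_\alpha(y)=\prod_lH_{\alpha_l}(y_l)$ are orthogonal in $L^2(\gamma)$, with squared norms $\alpha!$, and
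$$p_\theta=\sum_\alpha\theta^\alpha\frac{H_\alpha}{\alpha!}.\tag{2.2}$$
The distances $d_H$, $d_{TV}$, $W_1$ and the divergence $d_{KL}$ are recalled in Appendix A.

### 2.3. Bayesian prior

Define the best accuracy of a Kullback–Leibler net of log-cardinality $N$ by
$$\mathcal E(N;s,a,R)=\inf_{|\mathcal N|\le e^N}\ \sup_{G\in\mathfrak M_{s,a}(R)}\ \min_{G'\in\mathcal N}d_{KL}(P_G,P_{G'}),$$
where $\mathcal N$ ranges over finite families of laws on $\ell^2$.

For $m\ge1$, let $Q_m=\{i/m:1\le i\le m^2\}^3$. For each $(s,a,R)\in Q_m$, fix a family that attains $\mathcal E(2^m;s,a,R)$ up to an additive error $e^{-2^m}$. Let $\mathcal N_m$ be the union of these families, so that $|\mathcal N_m|\le m^6e^{2^m}$.

The prior $\Pi$ draws $m$ with probability $\lambda(m)\propto\exp(-2^{m+1})$, then draws $G$ uniformly in $\mathcal N_m$. It is a prior on nets in the sense of [16, Section 3]. It depends neither on $n$ nor on $(s,a,R)$.

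### 2.4. Main results

Consider the minimax risk and the posterior risk
$$\mathcal R_n^*=\inf_{\widehat P}\sup_{G^0\in\mathfrak M_{s,a}(R)}\mathbb E_{G^0}\,d_H^2(\widehat P,P_{G^0}),$$
$$\mathcal R_n(\Pi)=\sup_{G^0\in\mathfrak M_{s,a}(R)}\mathbb E_{G^0}\int d_H^2(P_G,P_{G^0})\,d\Pi(G\mid Y_1,\dots,Y_n).$$

**Theorem 2.1.** *Let $s,a,R>0$ and $n\ge2$.*

*(i) If $a>2/(2s+1)$, that is $b>1$, then*
$$c\,n^{-2s/(2s+1)}\le\mathcal R_n^*\le\mathcal R_n(\Pi)\le C\,n^{-2s/(2s+1)}.$$
*The lower bound already holds over the point masses in $\mathfrak M_s(R)$.*

*(ii) If $b\le1$, then*
$$c\,e^{-C(\log n)^b}\le\mathcal R_n^*\le\mathcal R_n(\Pi)\le C\,e^{-c(\log n)^b}.$$

By Markov's inequality, in case (i) the posterior contracts at the rate
$$\epsilon_n:=n^{-s/(2s+1)}.$$
This rate is minimax over every subclass that contains the point masses of a Sobolev ball. The SIM is one such subclass, and there the theorem improves the rate of [7]. For diffeomorphic warpings of an $H^k$ image, the rate is $n^{-k/(2k+d)}$. Gaussian tails fall under (i) for every $s>0$. Part (ii) shows that the tail condition is sharp: if $a<2/(2s+1)$, no polynomial rate is possible.

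The prior $\Pi$ is not designed for computation. The next result shows that on the bounded classes, computation does not affect the rate.

**Theorem 2.2.** *There is a polynomial $\widehat p$, computed from the data alone in $n^{2+o(1)}$ operations, with the following properties for all $s,R>0$, uniformly over $G\in\mathfrak M_s(R)$.*

*(i) We have $\displaystyle \mathbb E_G\int\frac{(\widehat p-p_G)^2}{p_G}\,d\gamma\le C\epsilon_n^2$.*

*(ii) Let $(X,Y)$ be a new independent pair from (2.1). Let $\widehat X(y)$ be the projection of $\nabla\widehat p(y)/\widehat p(y)$ on the $\ell^2$ ball of radius $R$, with $\widehat X(y)=0$ if $\widehat p(y)=0$. Then*
$$\mathbb E_G\|\widehat X(Y)-X\|^2-\mathbb E_G\|\mathbb E_G[X\mid Y]-X\|^2\le C\epsilon_n^2.$$
*No denoiser has a worst-case regret over $\mathfrak M_s(R)$ smaller than $c\epsilon_n^2$.*

The loss in (i) dominates $\int(\sqrt{\widehat p_+}-\sqrt{p_G})^2d\gamma$. Part (ii) says that a new curve can be denoised almost as well as by an oracle who knows the template and the law of the deformations.

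The last result concerns the mixing law itself.

**Theorem 2.3.** *Let $s>1$ and $R>0$. For $n$ large enough,*
$$c\,\frac{\log\log n}{\log n}\le\inf_{\widehat G}\sup_{G\in\mathfrak M_s(R)}\mathbb E_GW_1(\widehat G,G)\le C\,\frac{\log\log n}{\log n}.$$

This is the rate for mixing laws on a bounded interval of the real line [26]. If $G$ is carried by the set $\mathcal O$ of deformed copies of a template, then $\int\operatorname{dist}(\theta,\mathcal O)\,d\widehat G\le W_1(\widehat G,G)$. A draw from $\widehat G$ therefore recovers the template, up to a deformation, with no knowledge of the family of deformations.

## 3. Metric description of the model

### 3.1. Link between Kullback–Leibler divergence and moments

Define the weighted monomials and moments
$$\Phi_\alpha(\theta)=3^{|\alpha|/2}\frac{\theta^\alpha}{\sqrt{\alpha!}},\qquad\Phi(\theta)=(\Phi_\alpha(\theta))_\alpha,\qquad\Phi(G)=\int\Phi(\theta)\,dG(\theta).$$
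The vector $\Phi(\theta)$ is square summable, with $\|\Phi(\theta)\|^2=e^{3\|\theta\|^2}$. The next lemma is a variant of the moment comparisons of [3, 26].

**Lemma 3.1.** *Let $G$ and $G'$ be carried by $\{\|\theta\|\le B\}$. Then $\|p_G\|_{L^2(\gamma)}\le e^{B^2/2}$, and every $D\in L^4(\gamma)$ satisfies*
$$\int\frac{D^2}{p_G}\,d\gamma\le e^{3B^2/2}\|D\|_{L^4(\gamma)}^2.\tag{3.1}$$
*In particular, $d_{KL}(P_{G'},P_G)\le e^{3B^2/2}\|\Phi(G)-\Phi(G')\|^2$.*

*Proof.* The first claim follows from $\|p_\theta\|_{L^2(\gamma)}=e^{\|\theta\|^2/2}$. Let $\mu$ be the mean of $G$. Jensen's inequality gives $p_G(y)\ge e^{\langle\mu,y\rangle-B^2/2}$, hence $\|1/p_G\|_{L^2(\gamma)}\le e^{3B^2/2}$. The Cauchy–Schwarz inequality then gives (3.1). For the last claim, bound $d_{KL}$ by the $\chi^2$ divergence, take $D=p_{G'}-p_G$, and use (2.2) and (A.1) with $q=4$. ∎

### 3.2. Entropy estimates

**Case of a single cell.** For an integer $L\ge1$, set
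$$w_l=2+\frac lL,\qquad|z|_L^2=\sum_{l\ge1}w_l^{2s}|z_l|^2,\qquad K_L=\{\theta\in\ell^2:\ |\theta|_L^2\le2\cdot9^sL\}.$$
The following proposition is the core of the paper.

**Proposition 3.1.** *For every $L\ge1$ and $\eta>0$, there is a family of at most $\exp(e^{CL}\eta^{-1/(2s)})$ laws on $K_L$ such that every law $G$ on $K_L$ satisfies $d_{KL}(P_G,P_{G'})\le\eta$ for some member $G'$. The constant $C$ depends only on $s$ and is bounded on compact subsets of $(0,\infty)$.*

By Lemma 3.1, we must cover the closed convex hull of $\Phi(K_L)$ at scale $\epsilon\asymp\sqrt\eta$. For fixed $L$, the general theory of convex hulls [9] gives the right order $\epsilon^{-1/s}$ when $s<1/2$. For $s>1/2$ it only gives $\epsilon^{-2}$, up to logarithms. Keeping all the moments that may exceed $\epsilon$ is also too costly, since their number exceeds $\epsilon^{-1/s}$ by an unbounded factor. We proceed in two steps:

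- We keep a thinner set of $O(\epsilon^{-1/s})$ moments, in which the highest frequency of a monomial is penalised less than its other frequencies.
- We group the remaining moments by their highest frequency. Each group is a Lipschitz function of few coordinates, so its convex hull has a small Gaussian width.

The proof is in Appendix B.

**General case.** The next lemma, also proved in Appendix B, reduces a large Sobolev ball to cells.

**Lemma 3.2.** *The ellipsoid $\{\|\theta\|_s^2\le L^{2s+1}\}$ is covered by at most $e^{(3+s)L}$ translates of $K_L$.*

**Theorem 3.1.** *For all $N\ge1$,*
$$\mathcal E(N;s,a,R)\le\begin{cases}CN^{-2s}&\text{if }b>1,\\ Ce^{-c(\log N)^b}&\text{if }b\le1.\end{cases}$$
*The constants are uniform when $(s,a,R)$ ranges over a compact subset of $\{b>1\}$, or of $\{b\le1\}$.*

*Proof.* For $L\ge1$, let $S_L=\{(L-1)^{2s+1}<\|\theta\|_s^2\le L^{2s+1}\}$, and add the origin to $S_1$. Every $G\in\mathfrak M_{s,a}(R)$ satisfies
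$$G\Big(\bigcup_{L'\ge L}S_{L'}\Big)\le q_L:=\exp\big(1-R^{-a}(L-1)^b\big).$$

Fix an integer $L_*\ge0$, accuracies $\eta_1,\dots,\eta_{L_*}>0$, and $\epsilon\in(0,1]$. By Lemma 3.2, each shell $S_L$ with $L\le L_*$ splits into at most $e^{(3+s)L}$ Borel cells, each contained in a translate of $K_L$. The remaining shells form one more cell, indexed by $0$. There are $\nu\le e^{CL_*}$ cells in total. Write $G=\sum_k\pi_kG_k$, where $G_k$ is the conditional law on cell $k$. We approximate the conditional laws and the weights separately.

*Cells of $S_L$.* Translating two mixing laws by the same vector does not change $d_{KL}$. Proposition 3.1 therefore provides a net containing some $G_k'$ with $d_{KL}(P_{G_k},P_{G_k'})\le\eta_L$.

*Cell $0$.* Take $G_0'=\delta_0$. We have $\int\|\theta\|^4dG\le C$. Convexity of $d_{KL}$ and the Cauchy–Schwarz inequality give
$$\pi_0\,d_{KL}(P_{G_0},\gamma)\le\frac12\int_{\text{cell }0}\|\theta\|^2dG\le C\sqrt{q_{L_*+1}}.$$

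*Weights.* Let $M=\lceil\nu/\epsilon^2\rceil$ and take $\pi_k'$ proportional to $\lceil M\pi_k\rceil$. Then $\pi_k'\ge\pi_k/(1+\epsilon^2)$, so $d_{KL}(\pi,\pi')\le\epsilon^2$. At most $(M+1)^\nu$ vectors $\pi'$ can occur.

By (A.2), the laws $G'=\sum_k\pi_k'G_k'$ form a family $\mathcal N$ with
$$\log|\mathcal N|\le\sum_{L\le L_*}e^{CL}\eta_L^{-1/(2s)}+\nu\log(M+1),\tag{3.2}$$
$$\sup_G\min_{G'\in\mathcal N}d_{KL}(P_G,P_{G'})\le\epsilon^2+\sum_{L\le L_*}q_L\eta_L+C\sqrt{q_{L_*+1}}.\tag{3.3}$$

Suppose $b>1$. Take $\eta_L=\epsilon^2e^{-L}/q_L$, and let $L_*$ be the smallest integer with $q_{L_*+1}\le\epsilon^4$. Then (3.3) is at most $C\epsilon^2$. Since $q_L$ decays faster than any exponential, the sum in (3.2) is at most
$$\epsilon^{-1/s}\sum_{L\ge1}e^{CL}q_L^{1/(2s)}\le C\epsilon^{-1/s}.$$
Moreover $L_*\le C(1+\log(1/\epsilon))^{1/b}$, so $\nu\log(M+1)\le C\epsilon^{-1/s}$. Taking $\epsilon=(C/N)^s$ proves the claim for large $N$.

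Suppose $b\le1$. Take $\epsilon^2=\eta_L=N^{-s}$ and $L_*=\lfloor c\log N\rfloor$ with $c$ small. For large $N$, (3.2) is at most $N$, and (3.3) is at most $Ce^{-c(\log N)^b}$.

For bounded $N$, the family $\{\delta_0\}$ suffices. All the bounds above are locally uniform in the parameters. ∎

## 4. Proof of Theorem 2.1

### 4.1. Upper bounds

For countable priors, Kullback–Leibler nets control the posterior directly. The following form of this fact is in the spirit of [24, 27].

**Lemma 4.1.** *Let $(P_k)$ be a countable family of laws, all equivalent to the true law $P^0$. Let $\pi_k>0$ be prior weights with $S=\sum_k\sqrt{\pi_k}<\infty$, and let $\widehat\pi_k$ be the posterior weights. Then for every index $k_0$,*
$$\mathbb E\sum_k\widehat\pi_k\,d_H^2(P_k,P^0)\le d_{KL}(P^0,P_{k_0})+\frac{\log(1/\pi_{k_0})+2\log S}{n}.$$

*Proof.* Let $h_k=d_H(P_k,P^0)$, and let $\Lambda_k$ be the likelihood ratio of the sample under $P_k$ against $P^0$. Then $\mathbb E\sqrt{\Lambda_k}=(1-h_k^2/2)^n\le e^{-nh_k^2/2}$. Hence $U=\sum_k\sqrt{\pi_k\Lambda_k}\,e^{nh_k^2/2}$ satisfies $\mathbb EU\le S$. By Jensen's inequality and $\widehat\pi_k\le\sqrt{\widehat\pi_k}$,
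$$\exp\Big(\frac n2\sum_k\widehat\pi_kh_k^2\Big)\le\sum_k\sqrt{\widehat\pi_k}\,e^{nh_k^2/2}=\frac{U}{(\sum_k\pi_k\Lambda_k)^{1/2}}\le\frac{U}{\sqrt{\pi_{k_0}\Lambda_{k_0}}}.$$
Take logarithms and expectations, and use $\mathbb E\log U\le\log S$. ∎

Apply the lemma to the pairs $(m,G)$ with $G\in\mathcal N_m$. We have $S=\sum_m\sqrt{\lambda(m)|\mathcal N_m|}<\infty$, and each pair at level $m$ has prior weight at least $e^{-C2^m}$.

For $m$ large, choose $(s',a',R')\in Q_m$ within $1/m$ of $(s,a,R)$ in each coordinate, with $s'\le s$, $a'\le a$ and $R'\ge R$. Then $\mathfrak M_{s,a}(R)\subset\mathfrak M_{s',a'}(R')$, and therefore
$$\mathcal R_n(\Pi)\le\mathcal E(2^m;s',a',R')+e^{-2^m}+C\,2^m/n.$$
Write $b'=a'(s'+1/2)$, so that $b-C/m\le b'\le b$.

If $b>1$, Theorem 3.1 bounds the first term by $C2^{-2ms'}\le4C2^{-2ms}$. We take $2^m\asymp n^{1/(2s+1)}$.

If $b\le1$, the first term is at most $Ce^{-cm^{b'}}$, and $m^{b'}\ge cm^b$. We take $2^m\asymp\sqrt n$.

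This proves both upper bounds for large $n$, and hence for all $n$ since $d_H^2\le2$. Finally, $d_H^2$ is convex, so the posterior mean of $P_G$ has risk at most $\mathcal R_n(\Pi)$. Thus $\mathcal R_n^*\le\mathcal R_n(\Pi)$.

### 4.2. Lower bounds

**Point masses.** On the compact ellipsoid $\{\|\theta\|_s\le R\}$,
$$d_H^2(P_{\delta_\theta},P_{\delta_{\theta'}})=2\big(1-e^{-\|\theta-\theta'\|^2/8}\big)\ge c\|\theta-\theta'\|^2.$$
Given $\widehat P$, let $\widehat\theta$ minimise $d_H(\widehat P,P_{\delta_\theta})$ over the ellipsoid. The triangle inequality gives $\|\widehat\theta-\theta\|\le Cd_H(\widehat P,P_{\delta_\theta})$. The lower bound in (i) now follows from (A.3).

**Heavy tails.** Let $L=\lceil8\log(4n)\rceil$ and $M=2n$. By the Gilbert–Varshamov bound, $\{-2,2\}^L\subset\ell^2$ contains $2M$ points with pairwise Hamming distances at least $L/4$. Call them $z_{k,\omega}$, with $1\le k\le M$ and $\omega\in\{0,1\}$. Their squared Euclidean distances are at least $4L$. A standard Gaussian vector centred at one of them therefore leaves its Voronoi cell with probability at most $2Me^{-L/2}\le1/4$.

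Set $q=\exp(-(2L^{s+1/2}/R)^a)$. For $\sigma\in\{0,1\}^M$, define
$$G_\sigma=(1-q)\delta_0+\frac qM\sum_{k=1}^M\delta_{z_{k,\sigma_k}}.$$
Since $\|z_{k,\omega}\|_s\le2L^{s+1/2}$, every $G_\sigma$ belongs to $\mathfrak M_{s,a}(R)$.

Let $\mathrm{Ham}$ denote the Hamming distance. Evaluate $P_{G_\sigma}-P_{G_{\sigma'}}$ on the union of the Voronoi cells of the points $z_{k,\sigma_k}$ with $\sigma_k\ne\sigma_k'$. This gives
$$d_{TV}(P_{G_\sigma},P_{G_{\sigma'}})\ge\frac q{2M}\,\mathrm{Ham}(\sigma,\sigma').$$
If $\mathrm{Ham}(\sigma,\sigma')=1$, the laws of the two $n$-samples are at total variation distance at most $nq/M\le1/2$. By Assouad's lemma, every estimator of $\sigma$ has maximal Hamming risk at least $M/4$. It follows that $\max_\sigma\mathbb E\,d_{TV}(\widehat P,P_{G_\sigma})\ge q/16$ for every $\widehat P$. Hence
$$\mathcal R_n^*\ge q^2/256\ge ce^{-C(\log n)^b}.\qquad∎$$

## 5. Proof of Theorem 2.2

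We may assume that $n$ is large and that we have $2n$ observations.

### 5.1. Construction of the estimator

Let $T_k=\int\theta^{\otimes k}dG$. Let $\mathbf H_k(y)$ be the tensor whose $(l_1,\dots,l_k)$ entry is $H_\alpha(y)$ with $\alpha=\mathbf 1_{l_1}+\dots+\mathbf 1_{l_k}$. By (2.2),
$$\mathbb E_G\mathbf H_k(Y)=T_k,\qquad p_G=1+\sum_{k\ge1}\frac{\langle T_k,\mathbf H_k\rangle}{k!}.$$
For tensors and matrices, $\|\cdot\|$ is the Frobenius norm.

Let $B_j=\{2^j,\dots,2^{j+1}-1\}$ for $j\ge0$. For $\mathbf j=(j_1,\dots,j_k)$, the *block* $\mathbf j$ of a $k$-tensor is its restriction to $B_{j_1}\times\dots\times B_{j_k}$. Set
$$|\mathbf j|=j_1+\dots+j_k,\qquad\mu(\mathbf j)=|\mathbf j|-\max_ij_i.$$
We unfold each block into a matrix, a device familiar from tensor estimation [20]. Put the $k$ axes one at a time into whichever of two groups has the smaller current sum of $j_i$. The two final sums differ by at most $\max_ij_i$. The block thus becomes a $u\times v$ matrix with
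$$uv=2^{|\mathbf j|},\qquad2^{\mu(\mathbf j)/2}\le u\le v.\tag{5.1}$$

Let $k_n$ be the smallest $k$ with $k!\ge n^2$, so that $k_n\asymp\log n/\log\log n$. A block is *active* if $k\le k_n$ and $2^{|\mathbf j|}\le n$. For each active block:

1. Average this block of $\mathbf H_k(Y_i)$ over each half of the sample, obtaining matrices $\overline T$ and $\overline T'$.
2. For each $\rho\in\{2^i:|i|\le\lceil\log_2n\rceil\}$, compute the Frobenius projection $T^\rho$ of $\overline T$ on the nuclear norm ball of radius $\rho$.
3. Keep the matrix $T^\rho$ that is closest to $\overline T'$.

Inactive blocks are estimated by zero. This defines tensors $\widehat T_k$, and we set
$$\widehat p=1+\sum_{k=1}^{k_n}\frac{\langle\widehat T_k,\mathbf H_k\rangle}{k!}.$$

The number of active blocks is at most $k_n\binom{\lfloor\log_2n\rfloor+k_n}{k_n}=n^{o(1)}$, and each has at most $n$ entries. Step 2 needs one singular value decomposition per block, of cost $O(u^2v)=O(n^{3/2})$. The total cost is $n^{2+o(1)}$.

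### 5.2. Risk of the estimated moments

For a $k$-tensor $A$, we can write $\langle A,\mathbf H_k\rangle/k!=\sum_{|\alpha|=k}c_\alpha H_\alpha/\alpha!$. Here $c_\alpha$ is the average of the $k!/\alpha!$ entries of $A$ that correspond to $\alpha$. Therefore
$$\sum_{|\alpha|=k}\frac{c_\alpha^2}{\alpha!}\le\frac{\|A\|^2}{k!}.\tag{5.2}$$
By the Cauchy–Schwarz inequality, Lemma 3.1, and (A.1) with $q=8$,
$$\|\langle A,\mathbf H_k\rangle\|_{L^4(P_G)}\le e^{R^2/8}\sqrt{7^kk!}\,\|A\|.\tag{5.3}$$
After centring, each block of $\mathbf H_k(Y)$ thus satisfies the hypothesis of the next lemma with $\sigma^2=C^kk!$. The lemma is proved in Appendix B.

**Lemma 5.1.** *Let $V_1,\dots,V_n$ be i.i.d. centred $u\times v$ matrices with $u\le\min(v,n)$. Assume that $\|\langle A,V_1\rangle\|_{L^4}\le\sigma\|A\|$ for all $A$. Then their average $Z$ satisfies*
$$\mathbb E\|Z\|^2\le\frac{\sigma^2uv}{n},\qquad\mathbb E\|Z\|_{\mathrm{op}}\le\sqrt2\,\sigma\,u^{-1/4}\sqrt{\frac{uv}{n}}.$$

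**Proposition 5.1.** *Uniformly over $G\in\mathfrak M_s(R)$,*
$$\mathbb E_G\sum_{k\ge1}\frac{6^k}{k!}\|\widehat T_k-T_k\|^2\le C\epsilon_n^2.$$

*Proof.* Let $T$ denote the block $\mathbf j$ of $T_k$. It is an average of rank-one matrices of norm at most $\rho_{\mathbf j}:=R^k2^{-s|\mathbf j|}$. Its nuclear norm is therefore at most $\rho_{\mathbf j}$.

*Inactive blocks.* We have $\|T_k\|\le R^k$, and $k!\ge n^2$ for $k>k_n$. The degrees $k>k_n$ therefore contribute at most $n^{-1}\sum_k(6R^2)^k/\sqrt{k!}\le C/n$. If $2^{|\mathbf j|}>n$, then $\rho_{\mathbf j}^2\le R^{2k}\epsilon_n^22^{-c|\mathbf j|}$ with $c=2s-2s/(2s+1)>0$. These blocks contribute at most $\epsilon_n^2\sum_kC^k/k!$.

*Selection of the radius.* Fix an active block, and let $\widehat T$ be the matrix kept in step 3. Let $\zeta$ be the largest value of $|\langle\overline T'-T,U\rangle|$, where $U$ ranges over the normalised differences of two distinct candidates. There are $O(\log^2n)$ such $U$, and they are independent of $\overline T'$. Hence $\mathbb E\zeta^2\le C^kk!\log^2n/n$.

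For every $\rho$ in the grid, step 3 implies
$$\|\widehat T-T\|^2\le\|T^\rho-T\|^2+2\zeta\big(\|\widehat T-T\|+\|T^\rho-T\|\big),$$
and so $\|\widehat T-T\|\le\|T^\rho-T\|+2\zeta$. Since $C^{k_n}=n^{o(1)}$, the terms $\zeta^2$ contribute $n^{-1+o(1)}$ in total, which is $o(\epsilon_n^2)$.

*Risk at a good radius.* The grid contains some $\rho$ with $\rho_{\mathbf j}\le\rho\le2\max(\rho_{\mathbf j},1/n)$. If $\rho_{\mathbf j}<1/n$, then $\|T^\rho-T\|\le4/n$, and these blocks contribute $n^{-2+o(1)}$ in total.

Otherwise $\rho\le2\rho_{\mathbf j}$. Let $Z=\overline T-T$. Since $T$ lies in the convex set on which we project, $\|T^\rho-T\|^2\le\langle Z,T^\rho-T\rangle$. By duality of the nuclear and operator norms,
$$\|T^\rho-T\|^2\le\min\big(\|Z\|^2,\ 4\rho^2,\ 2\rho\|Z\|_{\mathrm{op}}\big).$$
Set $x=2^{|\mathbf j|}n^{-1/(2s+1)}$ and $\kappa=2^{-\mu(\mathbf j)/8}/\sqrt{k!}\le1$. Lemma 5.1 and (5.1) give
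$$\frac{\mathbb E\|T^\rho-T\|^2}{k!}\le C^k\epsilon_n^2\min\big(x,\ x^{-2s},\ \kappa x^{1/2-s}\big).$$
We bound the minimum by weighted geometric means. For $x\le1$, the first and third terms give $\kappa^{1/(2s+1)}x^{1/2}$. For $x\ge1$, the second and third give $\kappa^{2s/(2s+1)}x^{-s}$. The minimum is therefore at most $(\kappa\min(x,1/x))^c$.

It remains to sum over $\mathbf j\in\mathbb N^k$. Choose the position of a largest entry, in $k$ ways, and fix the other entries. As the largest entry varies, $x$ runs through part of a geometric sequence of ratio $2$, so the sum of $\min(x,1/x)^c$ is at most $C$. The sum of $2^{-c\mu(\mathbf j)/8}$ over the other entries is at most $C^k$. The total contribution is at most $\epsilon_n^2\sum_kC^k(k!)^{-c/2}\le C\epsilon_n^2$. ∎

### 5.3. Density estimation and denoising

Write $p=p_G$ and $\nabla p=\int\theta\,p_\theta\,dG(\theta)$. The oracle denoiser is $X_G(y):=\mathbb E_G[X\mid Y=y]=\nabla p(y)/p(y)$, and $\|X_G\|\le R$.

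Let $D=\widehat p-p=\sum_\alpha c_\alpha H_\alpha/\alpha!$. The $l$-th coordinate of $\nabla D$ is $\sum_\beta c_{\beta+\mathbf 1_l}H_\beta/\beta!$. Apply (3.1) and (A.1) to $D$ and to each coordinate of $\nabla D$, then use (5.2):
$$\int\frac{D^2+\|\nabla D\|^2}{p}\,d\gamma\le C\sum_\alpha3^{|\alpha|}\Big(1+\frac{|\alpha|}3\Big)\frac{c_\alpha^2}{\alpha!}\le C\sum_{k\ge1}\frac{6^k}{k!}\|\widehat T_k-T_k\|^2.\tag{5.4}$$
Together with Proposition 5.1, this proves (i).

For (ii), note that $\widehat X$ minimises $z\mapsto\|\widehat p\,z-\nabla\widehat p\|$ over the ball of radius $R$. Therefore
$$\|\widehat p\,\widehat X-\nabla\widehat p\|\le\|\widehat p\,X_G-\nabla\widehat p\|\le R|D|+\|\nabla D\|,$$
and so
$$p\,\|\widehat X-X_G\|=\|p\widehat X-\nabla p\|\le2R|D|+2\|\nabla D\|.$$
The regret equals $\mathbb E\int\|\widehat X-X_G\|^2p\,d\gamma$, which is at most $C\epsilon_n^2$ by (5.4) and Proposition 5.1.

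If $G=\delta_\theta$, the regret of any denoiser is its risk as an estimator of $\theta$ based on the sample and one more observation. The lower bound follows from (A.3). ∎

## 6. Proof of Theorem 2.3

The upper bound rests on an inversion inequality, proved in Appendix B.

**Proposition 6.1.** *Let $s>1$ and $G,G'\in\mathfrak M_s(R)$. If $d_H(P_G,P_{G'})\le h\le c$, then*
$$W_1(G,G')\le C\,\frac{\log\log(1/h)}{\log(1/h)}.$$

**Upper bound.** Let $\widehat P$ be the posterior mean under $\Pi$. Choose $\widehat G\in\mathfrak M_s(R)$ that minimises $d_H(P_{\widehat G},\widehat P)$ up to $1/n$. Theorem 2.1 gives $\mathbb E\,d_H^2(P_{\widehat G},P_G)\le Cn^{-2/3}$. Hence $d_H(P_{\widehat G},P_G)\le n^{-1/6}$ outside an event of probability at most $Cn^{-1/3}$. Apply Proposition 6.1 outside this event, and the bound $W_1\le2R$ on it.

**Lower bound.** We use a one-dimensional moment-matching argument, as in [26]. Let $G$ and $G'$ be the laws of $(R\cos(\pi i/k),0,0,\dots)$ when $i$ is uniform on the even, respectively odd, elements of $\{0,\dots,2k-1\}$.

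Averaging over $k$ equally spaced angles integrates every trigonometric polynomial of degree less than $k$ exactly. So $G$ and $G'$ have the same moments of order less than $k$. By Lemma 3.1,
$$d_{KL}(P_G,P_{G'})\le C\sum_{j\ge k}\frac{(3R^2)^j}{j!}\le\frac1n\qquad\text{for }k=\Big\lceil\frac{C\log n}{\log\log n}\Big\rceil.$$
The atoms of $G$ with $|\sin(\pi i/k)|\ge1/2$ carry a fixed fraction of the mass, and each is at distance at least $c/k$ from the support of $G'$. Thus $W_1(G,G')\ge c/k$. Le Cam's two-point bound completes the proof. ∎

## 7. Concluding remarks

At a fixed noise level, the rate for estimating the law of a random curve depends on its smoothness and on the tails of its Sobolev norm. It does not depend on the mechanism that makes the curve random. Structural assumptions on the deformations can still improve the constants, and they matter for recovering the template.

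We have not shown that the Dirichlet process priors used in [7] attain the minimax rate in this generality, nor that the nonparametric maximum likelihood estimator does. The estimator of Theorem 2.2 is not a posterior mean, and it is not itself a Gaussian mixture. Finding an optimal prior whose posterior can be sampled efficiently remains open.

## Appendix A. Topology on probability spaces and standard tools

**Distances.** For laws with densities $p$ and $q$, we set
$$d_H^2=\int(\sqrt p-\sqrt q)^2,\qquad d_{TV}=\frac12\int|p-q|,\qquad d_{KL}(P,Q)=\int p\log\frac pq.$$
We have $d_{TV}\le d_H$ and $d_{KL}(P,Q)\le\int(p-q)^2/q$. The distance $W_1(G,G')$ is the supremum of $\int\phi\,d(G-G')$ over $1$-Lipschitz functions $\phi$ on $\ell^2$.

**Hypercontractivity** [19, Chapter 5]. For $q\ge2$, Nelson's inequality states that
$$\Big\|\sum_\alpha c_\alpha\frac{H_\alpha}{\alpha!}\Big\|_{L^q(\gamma)}^2\le\sum_\alpha(q-1)^{|\alpha|}\frac{c_\alpha^2}{\alpha!}.\tag{A.1}$$

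**Mixtures.** The chain rule and the data processing inequality give
$$d_{KL}\Big(\sum_k\pi_kP_k,\sum_k\pi_k'P_k'\Big)\le d_{KL}(\pi,\pi')+\sum_k\pi_k\,d_{KL}(P_k,P_k').\tag{A.2}$$

**Gaussian width** [23, Chapter 7]. For a subset $T$ of a Hilbert space, let $\mathrm{gw}(T)$ be the supremum of $\mathbb E\max_{t\in F}\langle g,t\rangle$ over finite sets $F\subset T$, where $g$ is a standard Gaussian. We use four facts.

- The width is subadditive for Minkowski sums and is unchanged by taking closed convex hulls.
- A ball of radius $r$ in $\mathbb R^D$ has width at most $r\sqrt D$.
- (Sudakov–Fernique) If $\psi$ is $\Lambda$-Lipschitz, then $\mathrm{gw}(\psi(T))\le\Lambda\,\mathrm{gw}(T)$.
- (Sudakov) $T$ can be covered by $\exp(C\,\mathrm{gw}(T)^2/\epsilon^2)$ sets of diameter at most $\epsilon$, with $C$ universal.

**Lower bounds** [22, Chapters 2 and 3]. For $n$ observations of $\theta+\xi$,
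$$\inf_{\widehat\theta}\sup_{\|\theta\|_s\le R}\mathbb E\|\widehat\theta-\theta\|^2\ge c\,n^{-2s/(2s+1)}.\tag{A.3}$$
Assouad's lemma concerns sample laws indexed by $\{0,1\}^M$. If neighbouring laws are within $\tau$ in total variation, then the minimax Hamming risk is at least $M(1-\tau)/2$.

## Appendix B. Tools for the proofs of the main theorems

### B.1. Entropy estimates

*Proof of Proposition 3.1.* In this proof, $C$ depends only on $s$. Let $r^2=2\cdot9^sL$, and let $\mathcal C$ be the set of vectors $\Phi(G)$ for laws $G$ on $K_L$. It is contained in the closed convex hull of $\Phi(K_L)$. For a set $A$ of multi-indices, $\Phi_A$ and $\mathcal C_A$ denote restrictions to the coordinates in $A$. Put
$$\delta=\frac1{2s},\qquad t=\frac s{1+\delta},\qquad\text{so that}\qquad s-\frac12-t=-\frac1{4s+2}<0.\tag{B.1}$$

**Splitting the moments.** Write each $\alpha\ne0$ uniquely as $\alpha=\beta+\mathbf 1_l$, where $l$ is the largest element of the support of $\alpha$. Let $j\ge1$ be defined by $2^j<w_l\le2^{j+1}$, and recall that $w^\beta=\prod_iw_i^{\beta_i}$. For an integer $J\ge1$, partition the multi-indices as follows:

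- $A_0$ contains $0$ and all $\alpha$ with $j\le J$ and $(w^\beta)^{1+\delta}\le2^{J-j}$;
- for $1\le j\le J$, $A_j$ contains the $\alpha$ with this value of $j$ and $(w^\beta)^{1+\delta}>2^{J-j}$;
- $A_\infty$ contains all $\alpha$ with $j>J$.

**Size of $A_0$.** At most $Lx$ indices $l$ satisfy $w_l\le x$. A nonzero element of $A_0$ has $w_l\le2^{J+1}(w^\beta)^{-1-\delta}$. We sum over $\beta$ with a product formula, as is usual for sparse polynomial expansions [11]:
$$|A_0|\le1+L2^{J+1}\sum_\beta(w^\beta)^{-1-\delta}=1+L2^{J+1}\prod_{l\ge1}\big(1-w_l^{-1-\delta}\big)^{-1}.$$
We have $w_l^{-1-\delta}\le1/2$ and $\sum_lw_l^{-1-\delta}\le L/\delta$. The product is therefore at most $e^{2L/\delta}$, and
$$|A_0|\le e^{CL}2^J.\tag{B.2}$$

**Norms of the other parts.** Let $z$ be a complex sequence with $|z|_L\le r+1$. Then
$$|\Phi_{\beta+\mathbf 1_l}(z)|^2\le3|z_l|^2|\Phi_\beta(z)|^2,\qquad\sum_\beta(w^\beta)^{2s}|\Phi_\beta(z)|^2=e^{3|z|_L^2}\le e^{CL}.$$
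Moreover $\sum_{l:\,w_l>2^j}|z_l|^2\le2^{-2js}|z|_L^2$, and $(w^\beta)^{2s}>2^{2t(J-j)}$ on $A_j$. Summing separately over $l$ and $\beta$ gives
$$\|\Phi_{A_j}(z)\|\le\Lambda_j:=e^{CL}2^{-js-t(J-j)}\quad(1\le j\le J),\qquad\|\Phi_{A_\infty}(z)\|\le e^{CL}2^{-Js}.\tag{B.3}$$

**Width of the intermediate parts.** Fix $1\le j\le J$. The map $\Phi_{A_j}$ depends only on the first $D_j=L2^{j+1}$ coordinates, and it is an entire function of them. Let $|\theta|_L\le r$ and $|v|_L=1$. Apply Cauchy's inequality to $\zeta\mapsto\Phi_{A_j}(\theta+\zeta v)$ on the unit disc. By (B.3), its derivative at $0$ has norm at most $\Lambda_j$.

Thus $\Phi_{A_j}(K_L)$ is a $\Lambda_j$-Lipschitz image of a Euclidean ball of radius $r$ in dimension $D_j$, the Euclidean norm being $|\cdot|_L$. Its width is at most $\Lambda_jr\sqrt{D_j}$. Let $A_*=A_1\cup\dots\cup A_J$. Width is subadditive and unchanged by convex hulls, so (B.1) gives
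$$\mathrm{gw}(\mathcal C_{A_*})\le e^{CL}\sum_{j=1}^J2^{j(1/2-s)-t(J-j)}\le e^{CL}2^{J(1/2-s)}\sum_{i\ge0}2^{-i/(4s+2)}\le e^{CL}2^{J(1/2-s)}.$$
By Sudakov's inequality,
$$\mathcal C_{A_*}\ \text{ is covered by }\ \exp(e^{CL}2^J)\ \text{ sets of diameter at most }\ 2^{-Js}/3.\tag{B.4}$$

**Induction over scales.** Let $\varepsilon_J=\Lambda2^{-Js}$ with $\Lambda=e^{CL}\ge1$. Choose the constant so that $\operatorname{diam}\mathcal C\le\varepsilon_0$ and, by (B.3), $\operatorname{diam}\mathcal C_{A_\infty}\le\varepsilon_J/3$ for every $J\ge1$. Let $N_J$ be the least number of sets of diameter at most $\varepsilon_J$ that cover $\mathcal C$. Then $N_0=1$.

Consider a subset of $\mathcal C$ of diameter at most $\varepsilon_{J-1}=2^s\varepsilon_J$. By a volume argument, its restriction to $A_0$ is covered by $C^{|A_0|}$ sets of diameter at most $\varepsilon_J/3$. Its restriction to $A_*$ is covered as in (B.4), and its restriction to $A_\infty$ already has diameter at most $\varepsilon_J/3$. With (B.2), we obtain
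$$\log N_J\le\log N_{J-1}+e^{CL}2^J,\qquad\text{hence}\qquad\log N_J\le e^{CL}2^{J+1}.$$

Given $\varepsilon>0$, take the smallest $J\ge0$ with $\varepsilon_J\le\varepsilon$. This shows that $\mathcal C$ is covered by at most $\exp(e^{CL}\varepsilon^{-1/s})$ of its subsets, each of diameter at most $\varepsilon$. Choose one point $\Phi(G')$ in each. Since $K_L\subset\{\|\theta\|\le r\}$, Lemma 3.1 with $\varepsilon^2=\eta e^{-3r^2/2}$ gives the result. All constants used are locally bounded in $s$. ∎

*Proof of Lemma 3.2.* Let $\|\theta\|_s^2\le L^{2s+1}$. Define $z\in\mathbb Z^L\subset\ell^2$ by rounding $\theta_1,\dots,\theta_L$ towards zero. We have $w_l\le3$ for $l\le L$ and $w_l\le3l/L$ for $l>L$. Therefore
$$|\theta-z|_L^2\le9^sL+9^sL^{-2s}\|\theta\|_s^2\le2\cdot9^sL,$$
that is, $\theta\in z+K_L$. The vector $z$ satisfies $\sum_{l\le L}(l/L)^{2s}z_l^2\le L$. The number of such integer vectors is at most
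$$e^L\prod_{l\le L}\sum_{k\in\mathbb Z}e^{-(l/L)^{2s}k^2}\le e^L\prod_{l\le L}\big(1+\sqrt\pi\,(L/l)^s\big)\le(3e)^L\Big(\frac{L^L}{L!}\Big)^s\le e^{(3+s)L}.\qquad∎$$

### B.2. Random matrices

*Proof of Lemma 5.1.* Each entry of $V_1$ has $L^4$ norm at most $\sigma$. This gives the first claim, and also $\mathbb E\|V_1\|^4\le\sigma^4u^2v^2$.

Let $\Sigma=\mathbb EV_1V_1^\top$ and $\Sigma'=\mathbb EV_1^\top V_1$. The hypothesis, applied to rank-one matrices, gives $\Sigma\preceq\sigma^2vI_u$ and $\Sigma'\preceq\sigma^2uI_v$. Expand $\operatorname{tr}(ZZ^\top ZZ^\top)$. Only the terms in which no sample index appears exactly once have nonzero mean. The crossing terms satisfy
$$\mathbb E\operatorname{tr}(V_1V_2^\top V_1V_2^\top)\le\mathbb E\|V_1V_2^\top\|^2=\operatorname{tr}(\Sigma'^2).$$
Since $u\le\min(v,n)$,
$$n^4\,\mathbb E\|Z\|_{\mathrm{op}}^4\le n\,\mathbb E\|V_1\|^4+n^2\big(\operatorname{tr}(\Sigma^2)+2\operatorname{tr}(\Sigma'^2)\big)\le4n^2\sigma^4uv^2.$$
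Taking fourth roots proves the second claim. ∎

### B.3. Inversion inequality

*Proof of Proposition 6.1.* Let $T\ge2$ and $L=\lceil T^{1/s}\rceil$. Projection on the first $L$ coordinates moves every point of the ellipsoid by at most $R/T$. It therefore suffices to bound $\int\phi\,d(G-G')$ for $1$-Lipschitz functions $\phi$ of these coordinates. After subtracting $\phi(0)$ and modifying $\phi$ outside the ball of radius $R$, we may assume that $|\phi|\le R$ and that $\phi$ vanishes outside the ball of radius $2R$.

**Smoothing.** Let $V_1,\dots,V_L$ be i.i.d. with density proportional to $(\sin(x/4)/x)^4$. They have finite variance, and their characteristic function vanishes outside $[-1,1]$. Set $U_l=V_l/(Tl^{s/2})$. Since $s>1$, we have $\mathbb E\|U\|\le C/T$, whatever $L$.

The function $x\mapsto\mathbb E\phi(x+U)$ is thus uniformly within $C/T$ of $\phi$. Its Fourier transform is bounded by $R(4R)^L$ and supported in the box
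$$Q=\{\omega\in\mathbb R^L:\ |\omega_l|\le Tl^{s/2}\ \text{ for all }l\}.$$
Fourier inversion gives
$$W_1(G,G')\le\frac CT+e^{CT^{1/s}\log T}\sup_{\omega\in Q}\Big|\int e^{\mathrm i\langle\omega,\theta\rangle}d(G-G')\Big|.\tag{B.5}$$

**Characteristic functions.** Let $\omega\in Q$. Then $\|\omega\|\le CT^2$. On the ellipsoid,
$$|\langle\omega,\theta\rangle|\le RT\Big(\sum_{l\ge1}l^{-s}\Big)^{1/2}\le C_1T,$$
where we take $C_1\ge1$. The polynomial $f=\langle\omega^{\otimes k},\mathbf H_k\rangle$ has mean $\int\langle\omega,\theta\rangle^kdG$ under $P_G$. By the Cauchy–Schwarz inequality and (5.3),
$$\Big|\int\langle\omega,\theta\rangle^kd(G-G')\Big|\le h\big(2\mathbb E_Gf^2+2\mathbb E_{G'}f^2\big)^{1/2}\le Ch\sqrt{7^kk!}\,\|\omega\|^k.$$
Expand the exponential in (B.5). Use this bound for $k\le k_*:=\lceil e^2C_1T\rceil$, and use $(C_1T)^k/k!\le e^{-k}$ for $k>k_*$. The supremum in (B.5) is then at most $he^{CT\log T}+2e^{-T}$.

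Finally, take $T=c\log(1/h)/\log\log(1/h)$ with $c$ small. The supremum is at most $3e^{-T}$. Since $s>1$, we have $T^{1/s}\log T=o(T)$, and (B.5) gives $W_1(G,G')\le C/T$. ∎
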